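\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathcal]{euscript}
\usepackage[hidelinks]{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{quest}[subsubsection]{Question}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sB}{\mathcal{B}}
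\newcommand{\sM}{\mathcal{M}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Proj}{\mathbf{Proj}}
\newcommand{\RMod}{\mathbf{RMod}}
\newcommand{\maps}{\mathrm{maps}}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Aut}{Aut}

\title[On splitting the comparison map]{On splitting the comparison map from algebraic to topological $K$-theory of Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether the algebraic and topological $K$-groups of a noncommutative Banach algebra agree with finite coefficients in positive degrees. We prove the surjective half of this statement for every real Banach algebra $A$; the injective half remains open. The argument has three parts: (1) the $K$-theories of $A$, $A\otimes\bbC$ and $A\otimes\bbH$ are assembled into a module over one connective ring spectrum, (2) the topological module is shown to have cells only in dimensions $0$, $1$ and $2$, and (3) we deduce that, after $p$-completion, the comparison map has a section as a map of spectra. As applications, we extend to the groups $\GL(A)$ Milnor's theorem that the mod $p$ homology of a Lie group made discrete surjects onto that of its classifying space, and we show that all torsion in $K_i^{\tp}(A)$, $i\geq 0$, comes from algebraic torsion.
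\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach algebra $A$ has two connective $K$-theory spectra. The algebraic one, $K(A)$, forgets the topology, and the topological one, $k(A)$, does not. They are related by a {\bf comparison map} $c_A\colon K(A)\to k(A)$. The basic result about it is due to Suslin \cite{Suslin}:

\begin{thm}[Suslin]\label{thm:suslin}
Let $B$ be $\bbR$, $\bbC$ or $\bbH$. Then $c_B$ induces isomorphisms on homotopy groups with $\bbZ/n$-coefficients for every $n\geq 1$.
\end{thm}

Fischer \cite{Fischer} and Prasolov \cite{Prasolov} extended Theorem~\ref{thm:suslin} to commutative $C^*$-algebras, and Rosenberg \cite{Ros97} to further classes of $C^*$-algebras. For stable complex $C^*$-algebras the comparison holds even integrally \cite{SW}. We refer to \cite{Ros05} for a survey, and to \cite{CT,Aok24,Aok26} for later work on the comparison. The general case is open:

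\begin{quest}\label{quest:main}
Let $A$ be a real Banach algebra, not necessarily commutative. Is the map
\[
K_i(A;\bbZ/n)\longrightarrow K_i^{\tp}(A;\bbZ/n)
\]
(a) surjective, and (b) injective, for all $i\geq1$ and $n\geq1$?
\end{quest}

The purpose of this paper is to answer part (a). Let us first explain what the standard argument gives. Surjectivity in degrees $1$ and $2$ follows from the existence of $n$-th roots of exponentials. By Theorem~\ref{thm:suslin} the Bott class is algebraic modulo $n$, so one can try to move up by periodicity. There are two situations.

\begin{enumerate}
\item If $A$ is a complex algebra, the period is $2$, and all positive degrees are reached. This argument is well known, and we claim no novelty for the complex case.
\item If $A$ is a real algebra, the period is $8$, and the argument reaches only the degrees congruent to $1$ or $2$ modulo $8$. One cannot start from negative degrees instead, because there the comparison map is not onto: $K_{-4}(\bbR)=0$, whereas $K^{\tp}_{-4}(\bbR)=\bbZ$. We are not aware of an earlier proof covering all the remaining degrees.
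\end{enumerate}

Our main result treats all degrees at once, and it does so on the level of spectra.

\begin{thm}[Theorem~\ref{thm:split}]\label{thm:main}
Let $A$ be a real Banach algebra and let $p$ be a prime. Then the map of spectra
\[
c_A\colon K(A)^\wedge_p\longrightarrow k(A)^\wedge_p
\]
admits a section. Its fiber is $2$-connective.
\end{thm}

\begin{cor}[See Corollary~\ref{cor:groups}]
The map of Question~\ref{quest:main} is split surjective for all $i\geq1$ and $n\geq 1$. For every $i\geq0$, each element of $K_i^{\tp}(A)$ killed by $n$ is the image of an element of $K_i(A)$ killed by $n$.
\end{cor}

The proof replaces the coefficient ring $\ko$ by a ring with three objects, one for each real division algebra. Over $\ko$ alone, the module $k(A)$ may need cells of arbitrarily large dimension. Once $k(\bbC)$ and $k(\bbH)$ are also admitted as $0$-cells, dimensions $0$, $1$ and $2$ suffice; we deduce this from Bousfield's work on united $K$-theory \cite{Bousfield}. The cofiber of the completed comparison map is $3$-connective, so nothing obstructs a section. The use of the real, complex and quaternionic theories together is modelled on \cite{Bousfield}, whose methods were brought into operator algebras by Boersema \cite{Boersema}. The last step is the orthogonality axiom for one of Bondarko's weight structures \cite{Bondarko}.

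\subsubsection{Other applications}
Milnor \cite{Milnor} proved that, for a Lie group $G$ with finitely many components, the map $H_*(BG^\delta;\bbF_p)\to H_*(BG;\bbF_p)$ is split surjective, where $G^\delta$ is $G$ with the discrete topology. His proof uses the Becker--Gottlieb transfer, and hence finite dimensionality. Theorem~\ref{thm:main} gives the same conclusion for $G=\GL(A)$ with $A$ any unital real Banach algebra (Corollary~\ref{cor:milnor}). It also shows that $p$-complete periodic topological $K$-theory is a retract of $K(1)$-local algebraic $K$-theory (Corollary~\ref{cor:k1}).

\subsubsection{What is not proved}
We do not answer Question~\ref{quest:main}(b) in any degree $i\geq2$. Thus our result falls short of a solution of the full comparison problem. We also do not claim that the section is natural in $A$.

\subsection{Conventions}
We use the language of \cite{HA}, together with the following notation.
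\begin{enumerate}
\item Algebras are real, and an unadorned tensor product of algebras is taken over $\bbR$. Banach algebras are unital until Remark~\ref{rem:nonunital}.
\item $\Proj(S)$ is the category of finitely generated projective left $S$-modules. The spectrum $K(S)$ is the group completion of its core, so it is connective.
\item A spectrum is {\bf $m$-connective} if its homotopy groups vanish in degrees below $m$. A {\bf mod $p$ equivalence} is a map that becomes an equivalence after tensoring with the Moore spectrum $\mathbb{S}/p$.
\item Modules over ring spectra are right modules, and $\maps$ denotes a mapping spectrum.
\end{enumerate}

\section{On the comparison map}\label{sec:comparison}

This section fixes a model of topological $K$-theory that is compatible with products, and records how far $c_A$ is from an equivalence in low degrees. The material is standard.

\subsection{A simplicial model}

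\begin{defn}
Let $A$ be a Banach algebra and let $A_q:=C(\Delta^q,A)$ be the Banach algebra of continuous functions on the $q$-simplex. We set
\[
k(A):=|K(A_\bullet)|,\qquad L(A):=\Cofib\big(c_A\colon K(A)\to k(A)\big),
\]
where $c_A$ is the inclusion of the $0$-simplices.
\end{defn}

Since $\Delta^q$ is contractible, every object of $\Proj(A_q)$ is extended from some $P\in\Proj(A)$, unique up to isomorphism. Its automorphism group is $C(\Delta^q,\Aut(P))$. The realization of the cores of $\Proj(A_\bullet)$ is therefore $\coprod_{[P]}B\Aut(P)$, with $\Aut(P)$ carrying the norm topology. Group completion commutes with realization, so $k(A)$ is the usual connective topological $K$-theory spectrum; compare \cite{Ros05} and \cite[Proposition~2.68]{AS}. In particular $\pi_ik(A)=K_i^{\tp}(A)$ for $i\geq0$. On the base components of the underlying spaces, $c_A$ is the map $(B\GL(A)^\delta)^+\to B\GL(A)$.

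The spectrum $k(A)$ is a module over $\ko=k(\bbR)$. Let $\beta\in\pi_8\ko$ be the Bott class, and put $K^{\tp}(A):=k(A)[\beta^{-1}]$. We use Bott periodicity in the following form \cite{Wood,Karoubi}.

\begin{thm}[Wood, Karoubi]\label{thm:bott}
Multiplication by $\beta$ is an isomorphism $\pi_ik(A)\to\pi_{i+8}k(A)$ for all $i\geq0$. Equivalently, $k(A)$ is the connective cover of $K^{\tp}(A)$.
\end{thm}

We write $\KO$, $\KU$ and $\KSp$ for $K^{\tp}(\bbR)$, $K^{\tp}(\bbC)$ and $K^{\tp}(\bbH)$.

\subsection{Low degrees}

\begin{prop}\label{prop:low}
The spectrum $L(A)$ is $2$-connective and $\pi_2L(A)$ is divisible. Consequently, $L(A)^\wedge_p$ is $3$-connective for every prime $p$.
\end{prop}

\begin{proof}
We have $L(A)=|L_\bullet|$, where $L_q:=\Cofib(K(A)\to K(A_q))$. Evaluation at a vertex splits the map $K(A)\to K(A_q)$. Clearly $L_0=0$, and $\pi_0L_q=0$ for all $q$ because projective $A_q$-modules are extended. Consider the spectral sequence
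\[
E^1_{q,j}=\pi_jL_q\Longrightarrow\pi_{q+j}L(A).
\]
It vanishes for $q=0$ and for $j\leq0$. Hence $L(A)$ is $2$-connective, and $\pi_2L(A)$ is a quotient of
\[
\pi_1L_1\cong\ker\big(\mathrm{ev}_0\colon K_1(A_1)\to K_1(A)\big).
\]
An element of this kernel is represented by a path $g\colon[0,1]\to\GL_N(A)$ with $g(0)=1$. The paths $t\mapsto g(st)$, for $s\in[0,1]$, join $g$ to the identity through paths starting at $1$. Cutting $[0,1]$ into short intervals, we can thus write $g$ as a finite product of exponentials $\exp(x)$ with $x\in M_N(A_1)$ and $x(0)=0$. The class of $\exp(x)$ is $n$ times the class of $\exp(x/n)$. So the kernel is divisible.

Finally, $L(A)^\wedge_p$ is $2$-connective, with $\pi_2=\mathrm{Ext}(\bbZ/p^\infty,\pi_2L(A))$. This group vanishes because divisible groups are injective.
\end{proof}

\section{Real $K$-theory as a ring with three objects}\label{sec:three}

In this section we construct the ring spectrum over which the argument takes place, and we bound the dimension of the cells of topological $K$-theory over it.

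\subsection{The ring of bimodules}

Let $\Lambda:=\bbR\times\bbC\times\bbH$. It is a separable algebra, and $\Lambda\otimes\Lambda^{\op}$ is a finite product of matrix algebras over $\bbR$, $\bbC$ and $\bbH$. From now on, $B$ and $B'$ denote factors of $\Lambda$.

\begin{constr}\label{constr:ring}
Put $O_q:=C(\Delta^q,\bbR)$, and let
\[
\sB_q:=\Proj(\Lambda\otimes\Lambda^{\op}\otimes O_q),\qquad \sM_q(A):=\Proj(A_q\otimes\Lambda^{\op}).
\]
We regard their objects as bimodules. Tensor product over $\Lambda\otimes O_q$ makes $\sB_q$ an $O_q$-linear additive monoidal category; the unit is projective because $\Lambda$ is separable. The same tensor product makes $\sM_q(A)$ a right module category over $\sB_q$. These structures are simplicial in $q$.

Group completion is multiplicative \cite{GGN}, and realization commutes with tensor products of spectra. We therefore obtain a map of connective $\mathbb{E}_1$-ring spectra
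\[
\bR:=K(\Lambda\otimes\Lambda^{\op})\longrightarrow \bR^{\tp}:=k(\Lambda\otimes\Lambda^{\op}),
\]
whose target is a $\ko$-algebra. We also obtain modules
\[
Y(A):=K(A\otimes\Lambda^{\op})\in\RMod_{\bR},\qquad X(A):=k(A\otimes\Lambda^{\op})\in\RMod_{\bR^{\tp}},
\]
and the comparison map $Y(A)\to X(A)$ is $\bR$-linear. Inverting $\beta$ gives a $\KO$-algebra $\bE:=\bR^{\tp}[\beta^{-1}]$ and an $\bE$-module $X(A)[\beta^{-1}]$.
\end{constr}

The unit bimodule $\Lambda$ is the sum of the three bimodules $B$. Their classes are orthogonal idempotents $e_B\in\pi_0\bR$ with sum $1$. They satisfy
\[
Y(A)e_B=K(A\otimes B^{\op}),\qquad X(A)e_B=k(A\otimes B^{\op}),\qquad e_{B'}\bE e_B=K^{\tp}(B'\otimes B^{\op}).
\]

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The map $\bR\to\bR^{\tp}$ is a mod $p$ equivalence for every prime $p$.
\item $\bR^{\tp}$ and $X(A)$ are the connective covers of $\bE$ and $X(A)[\beta^{-1}]$.
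\item $\pi_{-1}\bE=0$, and $\pi_0\bE$ is a free abelian group.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:suslin} and Morita invariance. Part (2) is Theorem~\ref{thm:bott}. For (3), note that $\bE$ is a finite sum of copies of $\KO$, $\KU$ and $\KSp$. Each of these has $\pi_{-1}=0$ and $\pi_0=\bbZ$.
\end{proof}

After inverting $\beta$, the two extra objects carry no new information.

\begin{lem}\label{lem:morita}
The functor $M\mapsto Me_\bbR$ is an equivalence $\RMod_{\bE}\simeq\RMod_{\KO}$. It sends $e_B\bE$ to $K^{\tp}(B)$. For $N=Me_\bbR$ we have
\[
Me_\bbC\simeq N\otimes_{\KO}\KU,\qquad Me_\bbH\simeq\Sigma^4N.
\]
\end{lem}

\begin{proof}
Write $e=e_\bbR$, so that $e\bE e=\KO$. We claim that the multiplication $\bE e\otimes_{\KO}e\bE\to\bE$ is an equivalence. Its components are the external products
\[
K^{\tp}(B')\otimes_{\KO}K^{\tp}(B^{\op})\longrightarrow K^{\tp}(B'\otimes B^{\op}).
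\]
If $B$ or $B'$ is $\bbR$, there is nothing to check. For $B=B'=\bbC$ this is the equivalence $\KU\otimes_{\KO}\KU\simeq\KU\times\KU$ of \cite[Proposition~5.3.1]{Rognes}.

For the other cases, recall that $\KSp\simeq\Sigma^4\KO$ is free on the reduced class $y\in\pi_4\KSp$ of the quaternionic Hopf bundle over $S^4$. The complexification of $y$ generates $\pi_4K^{\tp}(\bbH\otimes\bbC)=\pi_4\KU$, so it is a unit. This settles the pairs $(\bbH,\bbC)$ and $(\bbC,\bbH)$. It also shows that $y\cdot y\in\pi_8K^{\tp}(\bbH\otimes\bbH^{\op})=\pi_8\KO$ complexifies to a generator. Thus $y\cdot y=\pm\beta$, which settles the pair $(\bbH,\bbH)$ and proves the claim.

Tensoring the claim with $M$ gives $M\simeq Me\otimes_{\KO}e\bE$. On the other hand $(N\otimes_{\KO}e\bE)e\simeq N$ for every $\KO$-module $N$. So the two functors are mutually inverse, and $Me_B\simeq N\otimes_{\KO}K^{\tp}(B^{\op})$.
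\end{proof}

\subsection{Cells in dimensions at most two}

\begin{defn}
An $\bE$-module is {\bf free} if it is a direct sum, possibly infinite, of unshifted copies of the three modules $e_B\bE$. Free $\bR^{\tp}$-modules are defined in the same way. An $\bE$-module $M$ is {\bf even} if $\pi_{-1}M=0$.
\end{defn}

By Lemma~\ref{lem:basic}, a free $\bE$-module is even, and its connective cover is a free $\bR^{\tp}$-module. To recognize free modules we use the following theorem. Appendix~\ref{app:crt} explains how it follows from the algebraic statement in \cite{Bousfield}. Here $C\eta^2$ is the cofiber of $\eta^2\colon\mathbb{S}^2\to\mathbb{S}$.

\begin{thm}[Bousfield]\label{thm:bousfield}
Let $N$ be a $\KO$-module such that $\pi_i(N\otimes_{\KO}\KU)$ is a free abelian group for all $i$. Then $N$ is a direct sum of shifts of $\KO$, $\KU$ and $\KO\otimes C\eta^2$.
\end{thm}

\begin{lem}\label{lem:free}
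Let $M$ be an even $\bE$-module such that $\pi_0(Me_\bbC)$ is a free abelian group. Then $M$ is free.
\end{lem}

\begin{proof}
Put $N=Me_\bbR$. By Lemma~\ref{lem:morita} and periodicity, evenness says that
\[
\pi_{\mathrm{odd}}(N\otimes_{\KO}\KU)=0,\qquad \pi_{-1}N=0,\qquad \pi_3N=0.
\]
The even homotopy groups of $N\otimes_{\KO}\KU$ are free, so Theorem~\ref{thm:bousfield} applies to $N$. We determine which summands can occur.

The complexification of $\KO\otimes C\eta^2$ is $\KU\oplus\Sigma^3\KU$. Hence the first condition excludes all shifts of $\KO\otimes C\eta^2$, as well as the odd shifts of $\KO$ and $\KU$. The second condition excludes $\Sigma^6\KO$, since $\pi_{-1}\Sigma^6\KO\cong\pi_1\KO=\bbZ/2$. The third excludes $\Sigma^2\KO$, since $\pi_3\Sigma^2\KO=\bbZ/2$. Up to periodicity, what remains is $\KO$, $\KU$ and $\Sigma^4\KO\simeq\KSp$. These correspond to the modules $e_B\bE$ under Lemma~\ref{lem:morita}.
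\end{proof}

The next result is the heart of the paper.

\begin{prop}\label{prop:cells}
Let $M$ be any $\bE$-module. Then there are free $\bR^{\tp}$-modules $F_0,F_1,F_2$ and cofiber sequences of $\bR^{\tp}$-modules
\[
X_1\to F_0\to\tau_{\geq0}M,\qquad F_2\to F_1\to X_1.
\]
\end{prop}

\begin{proof}
A map $e_B\bE\to M$ is classified by an element of $\pi_0(Me_B)$. We can therefore choose a free module $P_0$ and a map $P_0\to M$ that is surjective on $\pi_0$. Let $M_1$ be its fiber. The exact sequence
\[
\pi_0P_0\twoheadrightarrow\pi_0M\to\pi_{-1}M_1\to\pi_{-1}P_0=0
\]
shows that $M_1$ is even. Repeat the construction to obtain a fiber sequence $M_2\to P_1\to M_1$, where $P_1$ is free, the second map is surjective on $\pi_0$, and $M_2$ is even.

The spectrum $M_1e_\bbC$ is a $\KU$-module by Lemma~\ref{lem:morita}. So $\pi_1(M_1e_\bbC)\cong\pi_{-1}(M_1e_\bbC)=0$. It follows that $\pi_0(M_2e_\bbC)$ embeds in $\pi_0(P_1e_\bbC)$, which is free abelian by Lemma~\ref{lem:basic}(3). By Lemma~\ref{lem:free}, $M_2$ is free.

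Passing to connective covers preserves a fiber sequence whose second map is surjective on $\pi_0$. Hence we may take $F_0=\tau_{\geq0}P_0$, $F_1=\tau_{\geq0}P_1$, $F_2=\tau_{\geq0}M_2$ and $X_1=\tau_{\geq0}M_1$.
\end{proof}

\begin{rem}
In the terminology of \cite{Bondarko}, with homological grading, the proposition says that $\tau_{\geq0}M$ has weights in $[0,2]$ for the weight structure on $\RMod_{\bR^{\tp}}$ whose heart consists of the projective modules.
\end{rem}

\begin{exam}
The cofiber of complexification $\KO\to\KU$ is $\Sigma^2\KO$. So for the $\bE$-module corresponding to $\Sigma^2\KO$ one may take $F_0=e_\bbC\bR^{\tp}$, $F_1=e_\bbR\bR^{\tp}$ and $F_2=0$. This accounts for the algebraicity of $K_2^{\tp}$ modulo $n$ in terms of $K_0$ and $K_1$ of $A$ and $A\otimes\bbC$. The proposition provides such presentations for all degrees simultaneously.
\end{exam}

\section{The splitting theorem and applications}\label{sec:main}

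\subsection{Proof of the splitting theorem}

We prove a slightly stronger statement than Theorem~\ref{thm:main}. Linearity over $\bR$ means, in particular, that the sections for $A$, $A\otimes\bbC$ and $A\otimes\bbH$ commute with extension and restriction of scalars.

\begin{thm}\label{thm:split}
Let $A$ be a Banach algebra and $p$ a prime. Then $Y(A)^\wedge_p\to X(A)^\wedge_p$ has an $\bR$-linear section. In particular, there is an equivalence of spectra over $k(A)^\wedge_p$
\[
K(A)^\wedge_p\simeq k(A)^\wedge_p\oplus\Sigma^{-1}L(A)^\wedge_p,
\]
and the second summand is $2$-connective.
\end{thm}

\begin{proof}
Let $Z$ be the cofiber of $Y(A)^\wedge_p\to X(A)^\wedge_p$ in $\RMod_{\bR}$. Its underlying spectrum is $L(A\otimes\Lambda^{\op})^\wedge_p$. Thus $Z$ is $p$-complete, and it is $3$-connective by Proposition~\ref{prop:low}.

We regard $\bR^{\tp}$-modules as $\bR$-modules by restriction. By Lemma~\ref{lem:basic}(1), the map $e_B\bR\to e_B\bR^{\tp}$ is a mod $p$ equivalence. Since $Z$ is $p$-complete, we get
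\[
\maps_{\bR}(e_B\bR^{\tp},Z)\simeq\maps_{\bR}(e_B\bR,Z)\simeq Ze_B.
\]
Products of $3$-connective spectra are $3$-connective. Hence $\maps_{\bR}(F,Z)$ is $3$-connective for every free $\bR^{\tp}$-module $F$.

Now apply Proposition~\ref{prop:cells} to $M=X(A)[\beta^{-1}]$, whose connective cover is $X(A)$ by Lemma~\ref{lem:basic}(2). We obtain fiber sequences
\begin{gather*}
\maps_{\bR}(X_1,Z)\to\maps_{\bR}(F_1,Z)\to\maps_{\bR}(F_2,Z),\\
\maps_{\bR}(X(A),Z)\to\maps_{\bR}(F_0,Z)\to\maps_{\bR}(X_1,Z).
\end{gather*}
By the first, $\maps_{\bR}(X_1,Z)$ is $2$-connective. By the second, $\maps_{\bR}(X(A),Z)$ is $1$-connective. Using completeness of $Z$ once more, we find
\[
\pi_0\maps_{\bR}(X(A)^\wedge_p,Z)\cong\pi_0\maps_{\bR}(X(A),Z)=0.
\]
In particular the canonical map $X(A)^\wedge_p\to Z$ is null. So the identity of $X(A)^\wedge_p$ lifts to $Y(A)^\wedge_p$, which is the desired section. Applying $\maps_{\bR}(e_\bbR\bR,-)$ gives the statement about $K(A)$.
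\end{proof}

\begin{rem}\label{rem:nonunital}
Let $A$ be a nonunital Banach algebra with real unitization $A^+$. Define $K(A)$ and $k(A)$ as the fibers of the split maps $K(A^+)\to K(\bbR)$ and $k(A^+)\to k(\bbR)$. Then $c_A$ is a retract of $c_{A^+}$, so Theorem~\ref{thm:main} holds for $A$ too.
\end{rem}

\subsection{Applications to $K$-groups}

\begin{cor}\label{cor:groups}
Let $A$ be a real Banach algebra and $n\geq1$.
\begin{enumerate}
\item The map $K_i(A;\bbZ/n)\to K_i^{\tp}(A;\bbZ/n)$ is split surjective for $i\geq1$, and bijective for $i=1$.
\item The map $K_i(A)\to K_i^{\tp}(A)$ is surjective on $n$-torsion subgroups for $i\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $n$ is a power of a prime $p$. Homotopy groups with $\bbZ/n$-coefficients do not change under $p$-completion, and $\pi_i(k(A);\bbZ/n)=K_i^{\tp}(A;\bbZ/n)$ for $i\geq1$. So (1) follows from Theorem~\ref{thm:split}.

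For (2), an element $x\in K_i^{\tp}(A)$ with $nx=0$ is the Bockstein of a class in $K_{i+1}^{\tp}(A;\bbZ/n)$. Lift that class to $K_{i+1}(A;\bbZ/n)$ by (1). The Bockstein of the lift is killed by $n$ and maps to $x$.
\end{proof}

\begin{cor}\label{cor:k1}
For every prime $p$, the spectrum $K^{\tp}(A)^\wedge_p$ is a retract of $L_{K(1)}K(A)$.
\end{cor}

\begin{proof}
Apply $L_{K(1)}$ to Theorem~\ref{thm:split}. Spectra that are bounded above are $K(1)$-acyclic, so $L_{K(1)}k(A)\simeq L_{K(1)}K^{\tp}(A)$. The $K(1)$-localization of a $\KO$-module is its $p$-completion.
\end{proof}

\subsection{Applications to flat bundles}

Here we need the section on the level of spaces; surjectivity on homotopy groups would not be enough.

\begin{cor}\label{cor:milnor}
Let $A$ be a unital real Banach algebra and $n\geq1$. Then the map
\[
H_*(B\GL(A)^\delta;\bbZ/n)\longrightarrow H_*(B\GL(A);\bbZ/n)
\]
is split surjective. In particular, for a prime $p$, every nonzero class in $H^*(B\GL(A);\bbF_p)$ takes a nonzero value on some flat bundle of free $A$-modules over a finite complex.
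\end{cor}

\begin{proof}
We may assume that $n$ is a power of $p$. Since $c_A$ is an isomorphism on $\pi_0$, the map $\tau_{\geq1}K(A)\to\tau_{\geq1}k(A)$ is a base change of $c_A$. This remains true after $p$-completion, so the completed map inherits a section from Theorem~\ref{thm:split}.

For a $1$-connective spectrum $W$, the map $\Omega^\infty W\to\Omega^\infty(W^\wedge_p)$ is the $p$-completion of a connected nilpotent space. Hence it is an isomorphism on homology with $\bbZ/n$-coefficients \cite[Chapter~VI]{BK}. Now use the identifications
\[
\Omega^\infty\tau_{\geq1}K(A)\simeq(B\GL(A)^\delta)^+,\qquad\Omega^\infty\tau_{\geq1}k(A)\simeq B\GL(A),
\]
and the fact that the plus construction preserves homology. This proves the first claim.

By the first claim, a nonzero class in $H^*(B\GL(A);\bbF_p)$ pairs nontrivially with some homology class of $B\GL(A)^\delta$. That homology class is carried by a finite subcomplex of $B\GL_N(A)^\delta$ for some $N$, which gives the second claim.
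\end{proof}

\appendix

\section{Free modules over real $K$-theory}\label{app:crt}

We explain the passage from the algebraic theorem in \cite{Bousfield} to Theorem~\ref{thm:bousfield}. See also \cite{Wolbert} for the homotopy theory of $\KO$-modules.

Let $\KT\simeq\KO\otimes C\eta^2$ be self-conjugate $K$-theory. The {\bf united homotopy} of a $\KO$-module $N$ is the triple of graded groups
\[
\pi_*(N\otimes_{\KO}\KU),\qquad\pi_*N,\qquad\pi_*(N\otimes_{\KO}\KT),
\]
together with the natural operations between them. Bousfield calls such an object a $\mathit{CRT}$-module. The united homotopy of any $\KO$-module is acyclic, meaning that three standard long sequences of operations are exact. The result we need is \cite[Theorem~3.2]{Bousfield}: an acyclic $\mathit{CRT}$-module whose complex part is degreewise free abelian is a direct sum of free $\mathit{CRT}$-modules on single generators.

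The three parts of united homotopy are corepresented by the shifts of the $\KO$-linear duals of $\KU$, $\KO$ and $\KT$. The united homotopy of each of these corepresenting objects is the corresponding free module on one generator \cite[\S2]{Bousfield}. Since $\KU\simeq\KO\otimes C\eta$, the three duals are $\Sigma^{-2}\KU$, $\KO$ and $\Sigma^{-3}\KT$.

If $N$ satisfies the hypothesis of Theorem~\ref{thm:bousfield}, a choice of free generators of its united homotopy therefore defines a $\KO$-linear map to $N$ from a direct sum of shifts of $\KO$, $\KU$ and $\KT$. This map is an isomorphism on united homotopy. In particular it is an isomorphism on $\pi_*$, so it is an equivalence.

{\small
\begin{thebibliography}{Bou90}

\bibitem[Aok24]{Aok24} K.~Aoki, \emph{Rosenberg's conjecture for the first negative $K$-group}, arXiv:2409.09651.

\bibitem[Aok26]{Aok26} K.~Aoki, \emph{On motivic cohomology of commutative $C^*$-algebras}, arXiv:2609.17621.

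\bibitem[AS26]{AS} D.~Aretz and L.~Stehouwer, \emph{Super $K$-theory and group completion}, arXiv:2609.02407.

\bibitem[Boe02]{Boersema} J.~L.~Boersema, \emph{Real $C^*$-algebras, united $K$-theory, and the K\"unneth formula}, $K$-Theory \textbf{26} (2002).

\bibitem[Bon10]{Bondarko} M.~V.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J.~$K$-Theory \textbf{6} (2010), 387--504.

\bibitem[Bou90]{Bousfield} A.~K.~Bousfield, \emph{A classification of $K$-local spectra}, J.~Pure Appl.\ Algebra \textbf{66} (1990), 121--163.

\bibitem[BK72]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math.\ \textbf{304}, Springer, 1972.

\bibitem[CT12]{CT} G.~Corti\~nas and A.~Thom, \emph{Algebraic geometry of topological spaces I}, Acta Math.\ \textbf{209} (2012), 83--131.

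\bibitem[Fis90]{Fischer} T.~Fischer, \emph{$K$-theory of function rings}, J.~Pure Appl.\ Algebra \textbf{69} (1990).

\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr.\ Geom.\ Topol.\ \textbf{15} (2015).

\bibitem[Kar68]{Karoubi} M.~Karoubi, \emph{Alg\`ebres de Clifford et $K$-th\'eorie}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{1} (1968).

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mil83]{Milnor} J.~Milnor, \emph{On the homology of Lie groups made discrete}, Comment.\ Math.\ Helv.\ \textbf{58} (1983), 72--85.

\bibitem[Pra84]{Prasolov} A.~V.~Prasolov, \emph{Algebraic $K$-theory of Banach algebras}, Dokl.\ Akad.\ Nauk BSSR \textbf{28} (1984).

\bibitem[Rog08]{Rognes} J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{192} (2008), no.~898.

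\bibitem[Ros97]{Ros97} J.~Rosenberg, \emph{The algebraic $K$-theory of operator algebras}, $K$-Theory \textbf{12} (1997), 75--99.

\bibitem[Ros05]{Ros05} J.~Rosenberg, \emph{Comparison between algebraic and topological $K$-theory for Banach algebras and $C^*$-algebras}, in Handbook of $K$-theory, Springer, 2005.

\bibitem[Sus84]{Suslin} A.~A.~Suslin, \emph{On the $K$-theory of local fields}, J.~Pure Appl.\ Algebra \textbf{34} (1984), 301--318.

\bibitem[SW92]{SW} A.~A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann.\ of Math.\ (2) \textbf{136} (1992), 51--122.

\bibitem[Wol98]{Wolbert} J.~J.~Wolbert, \emph{Classifying modules over $K$-theory spectra}, J.~Pure Appl.\ Algebra \textbf{124} (1998).

\bibitem[Woo66]{Wood} R.~Wood, \emph{Banach algebras and Bott periodicity}, Topology \textbf{4} (1966), 371--389.

\end{thebibliography}
}

\end{document}
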